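\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{{\mathbb{N}^\mathbb{N}}}
\newcommand{\Cantor}{{\{0,1\}^\mathbb{N}}}
\newcommand{\mto}{\rightrightarrows}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\HA}{\mathfrak{H}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Jan}{\textnormal{\textsc{Jan}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The degree structure and the logic of continuous Weihrauch reducibility}
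\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weihrauch degrees, Brouwer algebra, Heyting algebra, Jankov logic, jump inversion}

\begin{document}

\begin{abstract}
We settle the three cases left open by \textsc{Higuchi} and \textsc{Pauly}: neither the idempotent nor the parallelizable continuous Weihrauch degrees form a Brouwer algebra, and the latter do not form a Heyting algebra. This remains so in every non-trivial upper cone. For the three continuous lattices that are Heyting algebras we determine all countable subalgebras, and deduce that their logic is exactly Jankov logic. For the idempotent degrees the characterization extends to algebras of size continuum. Both cardinality bounds are optimal.
\end{abstract}

\maketitle

\section{Introduction}
A Weihrauch reduction between two theorems can be read as a strong constructive implication. This suggests treating Weihrauch degrees as truth values, which requires a lattice of degrees to be a Brouwer algebra or, with the opposite orientation, a Heyting algebra. \textsc{Higuchi} and \textsc{Pauly} \cite{HP} examined eight lattices for these two properties. The four based on computable reductions have neither. The other four are based on continuous reductions: the lattice $\C_0$ of all degrees, and the lattices $\C$, $\C^*$ and $\widehat{\C}$ of the non-empty, the idempotent and the parallelizable degrees. It is shown in \cite{HP} that $\C_0$, $\C$ and $\C^*$ are Heyting algebras, and that $\C_0$ and $\C$ are not Brouwer algebras. It was left open whether $\C^*$ or $\widehat{\C}$ is a Brouwer algebra, and whether $\widehat{\C}$ is a Heyting algebra. The logics of the three Heyting algebras were shown to contain Jankov logic $\Jan$ and to differ from classical logic, but were not identified.

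Subsequent work has concentrated on computable reductions. \textsc{Brattka} and \textsc{Pauly} \cite{BP} found an implication for the compositional product. \textsc{Brattka} and \textsc{Gherardi} \cite{BG} proved that completion followed by parallelization does produce a Brouwer algebra, and that its logic is $\Jan$. They obtain the logic from an embedding of the Medvedev lattice, which becomes trivial under continuous reductions.

We answer the three open questions in the negative. The obstructions occur above every degree: no non-trivial upper cone of any of the four continuous lattices is a Brouwer algebra, and no non-trivial upper cone of $\widehat{\C}$ is a Heyting algebra (Theorems \ref{thm:brouwer1}--\ref{thm:heyting}). The same examples show that the theorem of Brattka and Gherardi fails for continuous reductions.

We then strengthen the positive results of \cite{HP}. A countable Heyting algebra embeds into $\C_0$, $\C$ or $\C^*$ if and only if its largest element is join-irreducible and its smallest element is meet-irreducible. For $\C^*$ this holds for all algebras of size at most $2^{\aleph_0}$, and none of these statements extends to the next cardinal (Theorems \ref{thm:embed} and \ref{thm:sharp}). Consequently all three logics equal $\Jan$, and each of the three lattices has an upper cone whose logic is intuitionistic propositional logic.

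The closest precedents concern mass problems. \textsc{Sorbi} \cite{Sorbi} characterized the \emph{finite} Brouwer algebras that embed into the Medvedev lattice by the same two conditions. Intervals with intuitionistic logic as their theory were found by \textsc{Skvortsova} \cite{Skv} in the Medvedev lattice, by \textsc{Sorbi} and \textsc{Terwijn} \cite{ST} in the Muchnik lattice and its dual, and recently in the Dyment lattices \cite{GSSSS}. From this tradition we borrow the use of Turing-upward closed solution sets, whose density controls any discrete choice made by a reduction, and of infinite meets of such sets.

\section{Preliminaries}
We work in ZFC. A bounded lattice is a \emph{Brouwer algebra} if for all $a,b$ there is a least $c$ with $b \leq a \vee c$. It is a \emph{Heyting algebra} if for all $a,b$ there is a greatest $c$ with $a \wedge c \leq b$, written $a \to b$. We assume $0 \neq 1$. A \emph{Heyting embedding} is an injection preserving $\wedge,\vee,\to,0,1$. The theory $\Th(\HA)$ of a Heyting algebra $\HA$ consists of the propositional formulae whose value is always $1$. The logic $\Jan$ is intuitionistic logic with the additional scheme $\neg p \vee \neg\neg p$. An \emph{upper cone} $\{a \mid b \leq a\}$ is \emph{non-trivial} if $b \neq 1$. Such a cone in a Heyting algebra is a Heyting algebra with the same implication.

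We call a Heyting algebra \emph{bi-irreducible} if $1$ is join-irreducible and $0$ is meet-irreducible. The first condition says that the filter $\{1\}$ is prime. We need the following standard consequence of the prime filter theorem:
\begin{equation}\label{eq:filter}
\text{if $\xi$ is a filter and $(a \to b) \notin \xi$, then some prime filter $\eta \supseteq \xi$ has $a \in \eta$ and $b \notin \eta$.}
\end{equation}

Elements of $\Baire$ are called reals. We use $\la\ \ra$ for finite and infinite tupling, $np$ for the number $n$ followed by the real $p$, and $p'$ for the Turing jump. A finite sequence of reals is coded as $k\la p_1,\ldots,p_k\ra$, and the empty sequence as $0^\N$. The partial computable functions on $\Baire$ are enumerated as $(\Phi_e)_{e \in \N}$.

A \emph{problem} is a partial multi-valued function $P :\subseteq \Baire \mto \Baire$. We write $P \leq Q$ for continuous Weihrauch reducibility. Thus there are partial continuous $H,K$ such that for every $p \in \dom(P)$ we have $K(p) \in \dom(Q)$, and $H\la p,q\ra \in P(p)$ for all $q \in Q(K(p))$. We may take $H,K$ to be computable relative to some element of $\Cantor$, called an \emph{oracle} for the reduction. So there are only $2^{\aleph_0}$ reductions. In particular, only $2^{\aleph_0}$ total functions reduce to any given problem, and there is no hardest problem.

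The operations on problems are
\begin{align*}
(P \sqcap Q)\la p,q\ra &= 0P(p) \cup 1Q(q), & (P \times Q)\la p,q\ra &= \la P(p),Q(q)\ra,\\
(P \sqcup Q)(0p) &= 0P(p), & (P \sqcup Q)(1q) &= 1Q(q).
\end{align*}
(In \cite{HP}, $\sqcap$ and $\sqcup$ are written $\oplus$ and $\coprod$.) Further, $P^*$ solves a finite sequence of instances of $P$ in parallel, and $\widehat{P}$ an infinite one. Let $\C_0$ consist of all degrees together with an added top element $\top$. Removing the degree of the empty problem gives $\C$. The degrees in $\C$ with $P \equiv P^*$ form $\C^*$, and those with $P \equiv \widehat{P}$ form $\widehat{\C}$. Both include $\top$, and $\widehat{\C} \subseteq \C^*$. We do not distinguish between a problem and its degree.

\begin{theorem}[{\cite[Sections 3 and 4]{HP}}]\label{thm:known}
All four structures are distributive lattices with infimum $\sqcap$. The supremum is $\sqcup$ in $\C_0$ and $\C$, and $\times$ in $\C^*$ and $\widehat{\C}$. We have $(P \sqcap Q)^* \equiv P^* \sqcap Q^*$. The lattices $\C_0$, $\C$ and $\C^*$ are bi-irreducible Heyting algebras, and their theories contain $\Jan$.
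\end{theorem}

\section{The problems}
Our constructions use continuum many ways for a real to be computationally strong, none of which follows from all the others together. Write $y \gg z$ if $y$ has PA degree over $z$, that is, if $y$ computes a $\{0,1\}$-valued function that is diagonally non-computable relative to $z$. This relation persists when $y$ increases or $z$ decreases in Turing degree. We have $z' \gg z$, but never $z \gg z$.

The first lemma records that the jump inversions of \textsc{Friedberg} \cite{Fried} and of \textsc{Jockusch} and \textsc{Soare} \cite{JS} are continuous.

\begin{lemma}\label{lem:inversion}
For every real $z$ there are continuous $\Gamma_0,\Gamma_1 : \Cantor \to \Cantor$ such that for all $w$ and $i$ we have $\la\Gamma_i(w),z\ra' \equiv_T \la w,z'\ra$, and $\la\Gamma_i(w),z\ra \gg z$ holds if and only if $i = 1$.
\end{lemma}

\begin{proof}
Let $\sigma_0$ be the empty string. Let $\rho_e$ be the first extension of $\sigma_e$ enumerated into the $e$th $z$-c.e.\ set of binary strings, or $\rho_e = \sigma_e$ if there is none. Put $\sigma_{e+1} = \rho_e w(e)$ and $\Gamma_0(w) = \bigcup_e \sigma_e$. Then $\Gamma_0$ is continuous. With the help of $z'$, the construction can be followed from either $w$ or $\Gamma_0(w)$. Moreover $g = \Gamma_0(w)$ is $1$-generic relative to $z$. It is standard that this implies $\la g,z\ra' \equiv_T \la g,z'\ra$ and $\la g,z\ra \not\gg z$.

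For $\Gamma_1$, let $\mathcal{P}_0$ be the $\Pi^0_1(z)$ class of $\{0,1\}$-valued functions that are diagonally non-computable relative to $z$. Given a non-empty $\Pi^0_1(z)$ class $\mathcal{P}_e \subseteq \mathcal{P}_0$, let $\mathcal{Q}_e = \{g \in \mathcal{P}_e \mid e \notin \la g,z\ra'\}$ if this set is non-empty, and $\mathcal{Q}_e = \mathcal{P}_e$ otherwise. Having no $z$-computable member, $\mathcal{Q}_e$ is not a singleton. Let $k_e$ be the first position at which two of its members differ, and put $\mathcal{P}_{e+1} = \{g \in \mathcal{Q}_e \mid g(k_e) = w(e)\}$. The $k_e$ increase strictly, so $\bigcap_e \mathcal{P}_e$ has a single element $\Gamma_1(w)$, which depends continuously on $w$. The construction is computable in $\la w,z'\ra$ and decides $\la\Gamma_1(w),z\ra'$. Conversely, $\la\Gamma_1(w),z'\ra$ recovers $k_e$ and $w(e)$ recursively.
\end{proof}

Next we compose infinitely many inversions. Infinite towers of jump inversions go back to \textsc{Harrington} \cite{Har}. We need no effectivity, so compactness suffices.

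\begin{lemma}\label{lem:pattern}
For every real $z$ and every $N \subseteq \N$ there is $y \geq_T z$ with $\{n \mid y^{(n)} \gg z^{(n)}\} = N$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:inversion} to $z^{(n)}$, and let $\Delta_n$ be the resulting $\Gamma_1$ if $n \in N$, and the resulting $\Gamma_0$ otherwise. The conditions $w_n = \Delta_n(w_{n+1})$ define closed subsets of the compact space $(\Cantor)^\N$, and any finitely many of them can be met. Hence some $(w_n)_{n \in \N}$ meets them all. Let $y = \la w_0,z\ra$. Induction gives $y^{(n)} \equiv_T \la w_n,z^{(n)}\ra$, and the claim follows.
\end{proof}

\begin{definition}
For $s \in \Cantor$ let $N_s = \{2k + s(k) \mid k \in \N\}$. A real $y$ \emph{has type $s$ over $z$} if $y \geq_T z$ and $y^{(n)} \gg z^{(n)}$ for some $n \in N_s$. For $\Sigma \subseteq \Cantor$, let $\T_\Sigma(z)$ be the set of all $y \geq_T z$ that have every type $s \in \Sigma$ over $z$. We call $y$ \emph{$s$-deficient over $z$} if it has all types other than $s$ over $z$, but not the type $s$.
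\end{definition}

We have $z' \in \T_\Sigma(z)$, so these sets are non-empty. We will often use tacitly that if $y$ has type $s$ over $z$, $y \leq_T y_1$ and $z_1 \leq_T z$, then $y_1$ has type $s$ over $z_1$.

\begin{lemma}\label{lem:dense}
Let $z$ be a real and $s \in \Cantor$.
\begin{enumerate}[(1)]
\item The reals that are $s$-deficient over $z$ are dense in $\Baire$.
\item Let $s \notin \Sigma$, and let $\Psi :\subseteq \Baire \to \Baire$ be $z$-computable and defined on $\T_\Sigma(z)$. For each $y \in \T_\Sigma(z)$ there is $y_1 \in \T_\Sigma(z)$ such that $\Psi(y_1)(0) = \Psi(y)(0)$ and $\Psi(y_1)$ computes no real of type $s$ over $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $t \neq s$, then $N_t \not\subseteq N_s$. Thus Lemma \ref{lem:pattern} with $N = \N \setminus N_s$ gives an $s$-deficient real. Its finite modifications are $s$-deficient too, which proves (1). For (2), take an $s$-deficient $y_1$ sufficiently close to $y$, and note that $\Psi(y_1) \leq_T y_1$.
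\end{proof}

The real $z$ will usually be chosen to contain everything a reduction can produce from an instance. Fix a function $F : \Baire \to \Baire$, to be specified in each application. Consider the terms in one variable that are built from pairing, the jump, $F$, and the functions $\Phi_e$, each extended by the value $0^\N$ outside its domain. Number them effectively as $\tau_0,\tau_1,\ldots$, so that forming terms and substituting them are computable operations on indices. Put
\[
[x] = \{\tau_n(x) \mid n \in \N\}, \qquad x^\sharp = \la \tau_0(x),\tau_1(x),\ldots\ra''.
\]
The set $[x]$ contains $x$ and is closed under pairing, the jump, $F$, and downwards under $\leq_T$.

\begin{lemma}\label{lem:sharp}
If $p \in [x]$, then $[p] \subseteq [x]$ and $p \leq_T p^\sharp \leq_T x^\sharp$. Uniformly in $x^\sharp$, $n$ and $m$ we can
\begin{enumerate}[(1)]
\item compute $\tau_n(x)$ and $\tau_n(x)^\sharp$;
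\item decide whether $\tau_m(x) = \tau_n(x)$;
\item decide whether $\tau_m(x) \in [\tau_n(x)]$, and if so find $k$ with $\tau_m(x) = \tau_k(\tau_n(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $(\tau_k(\tau_n(x)))_k$ is obtained from $(\tau_k(x))_k$ by a reindexing that is computable uniformly in $n$. This gives the first assertion and (1). The questions in (2) and (3) are $\Pi^0_1$ and $\Sigma^0_2$, respectively, in $(\tau_k(x))_k$.
\end{proof}

\begin{definition}
Let $\Sigma$ assign a set $\Sigma(x) \subseteq \Cantor$ to every real $x$, such that $p \leq_T x$ implies $\Sigma(p) \subseteq \Sigma(x)$. Define the total problem $M_\Sigma$ by
\[
M_\Sigma(x) = \{\la x^\sharp,y\ra \mid y \in \T_{\Sigma(x)}(x^\sharp)\}.
\]
A subset of $\Cantor$ is regarded as a constant assignment.
\end{definition}

\begin{lemma}\label{lem:M}
$F \leq M_\Sigma$ and $\widehat{M_\Sigma} \equiv M_\Sigma$.
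\end{lemma}

\begin{proof}
The real $x^\sharp$ computes $F(x)$ uniformly. If $x = \la x_0,x_1,\ldots\ra$ and $\la x^\sharp,y\ra \in M_\Sigma(x)$, then $\la x_i^\sharp,y\ra \in M_\Sigma(x_i)$, and $x^\sharp$ computes $x_i^\sharp$ uniformly in $i$.
\end{proof}

\section{Main results}
Throughout this section, let $B$ be an arbitrary problem, and let $F$ be a total function with $F(p) \in B(p)$ for all $p \in \dom(B)$. Every $M_\Sigma$ then lies in $\widehat{\C}$ and above $B$. We also fix pairwise distinct $s_0,s_1,\ldots \in \Cantor$. Each theorem is proved for the cone above $B$. The whole lattice is a special case.

\begin{theorem}\label{thm:brouwer1}
No non-trivial upper cone of $\C^*$ or of $\widehat{\C}$ is a Brouwer algebra.
\end{theorem}

\begin{proof}
Let $P = M_\Sigma$ with $\Sigma(x) = \{s \in \Cantor \mid s \leq_T x\}$. Let $Q = M_{\Cantor}$, and let $R_s = M_{\Cantor \setminus \{s\}}$ for $s \in \Cantor$.
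\begin{enumerate}[(1)]
\item \textbf{Claim:} $Q \leq P \times R_s$ for every $s$.

Given $x$, ask $P$ about $\la x,s\ra$ and $R_s$ about $x$. We obtain $x^\sharp$, a real $y_0$ of type $s$ over $x^\sharp$, and a real $y_1$ of all other types over $x^\sharp$. Then $\la x^\sharp,\la y_0,y_1\ra\ra \in Q(x)$.

\item \textbf{Claim:} If $R$ is any problem with $Q \leq P \times R$, then $R \nleq R_s$ for some $s$.

Let $o$ be an oracle for $Q \leq P \times R$, and put $s = o'$. Suppose that $R \leq R_s$ with oracle $w$. Apply Lemma \ref{lem:inversion} to $o$, and let $x = \la\Gamma_0(w),o\ra$. Then $o \leq_T x$ and $w \leq_T x'$. Since $x \not\gg o$, we have $s \nleq_T x$.

On input $x$, the first reduction produces $p \in \dom(P)$ and $r \in \dom(R)$, both computable from $x$. The second reduction turns $r$ into an instance $q \leq_T x'$ of $R_s$. Thus $p,q,o,w \in [x]$. Let $y$ be $s$-deficient over $x^\sharp$. Then $\la q^\sharp,y\ra \in R_s(q)$. Since $s \nleq_T p$, also $\la p^\sharp,y\ra \in P(p)$. From these answers the two reductions produce an element of $Q(x)$. All data involved, including the oracles, are computable from $y$. So $y$ computes a real of type $s$ over $x^\sharp$, a contradiction.
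\end{enumerate}
By (1), a least $R$ in the cone with $Q \leq P \times R$ would lie below every $R_s$. This is excluded by (2).
\end{proof}

A different example extends the result of \cite{HP} on $\C_0$ and $\C$ to all cones.

\begin{theorem}\label{thm:brouwer2}
No non-trivial upper cone of $\C_0$ or of $\C$ is a Brouwer algebra.
\end{theorem}

\begin{proof}
Let $\Sigma = \{s_{2i} \mid i \in \N\}$, $P = M_\Sigma$ and $R_i = M_{\{s_{2i+1}\}}$. For $f \in \Cantor$ and $x \in \Baire$ put
\[
Q\la f,x\ra = \{j\la x^\sharp,y\ra \mid j \in \N,\ y \text{ has type } s_{2j+f(j)} \text{ over } x^\sharp\}.
\]
Then $B \leq Q$. Inspecting $f(i)$ gives $Q \leq P \sqcup R_i$ for every $i$. It therefore suffices to refute the assumption that some $R$ satisfies $Q \leq P \sqcup R$ and $R \leq R_i$ for all $i$. Let $x$ compute oracles for all these reductions. For computable $f$, every query arising from the input $\la f,x\ra$ belongs to $[x]$.

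Suppose that the input $\la 1^\N,x\ra$ leads to a query $p$ to $P$. Answering with $\la p^\sharp,y\ra$ defines an $x^\sharp$-computable map $\Psi : \T_\Sigma(x^\sharp) \to Q\la 1^\N,x\ra$. Choose any $y \in \T_\Sigma(x^\sharp)$ and let $j = \Psi(y)(0)$. Lemma \ref{lem:dense}(2) for $s_{2j+1} \notin \Sigma$ contradicts the definition of $Q$.

So this input leads to a query to $R$. By continuity, so does $\la f,x\ra$ with $f = 1^i01^\N$ for a sufficiently large $i$. Composing with $R \leq R_i$, we obtain in the same way an $x^\sharp$-computable map $\Psi : \T_{\{s_{2i+1}\}}(x^\sharp) \to Q\la f,x\ra$. Let $j$ be the first digit of one of its values. As $2j + f(j) \neq 2i+1$, Lemma \ref{lem:dense}(2) for $s_{2j+f(j)}$ again gives a contradiction.
\end{proof}

\begin{theorem}\label{thm:heyting}
No non-trivial upper cone of $\widehat{\C}$ is a Heyting algebra.
\end{theorem}

\begin{proof}
Let $P = M_{\{s_0\}}$, let $R_i = M_{\{s_i\}}$ for $i \geq 1$, and let $R_\infty = M_{\{s_1,s_2,\ldots\}}$. Let $Q(x)$ consist of all $\la f,x^\sharp,y\ra$ such that for every $i \geq 1$ we have $f(i) \in \{0,i\}$ and $y$ has type $s_{f(i)}$ over $x^\sharp$. The proof of Lemma \ref{lem:M} shows that $B \leq Q$ and $\widehat{Q} \equiv Q$.
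\begin{enumerate}[(1)]
\item \textbf{Claim:} $P \sqcap R_i \leq Q$ for every $i \geq 1$.

Given $x = \la p,r\ra$, obtain $\la f,x^\sharp,y\ra \in Q(x)$. Return $0\la p^\sharp,y\ra$ if $f(i) = 0$, and $1\la r^\sharp,y\ra$ otherwise.

\item \textbf{Claim:} If $R_i \leq R$ for all $i \geq 1$, then $R_\infty \leq \widehat{R}$.

This is trivial for $R = \top$. Otherwise, run the countably many continuous reductions in parallel on $x$. This yields $\la x^\sharp,y_i\ra \in R_i(x)$ for all $i$, and $\la x^\sharp,\la y_1,y_2,\ldots\ra\ra \in R_\infty(x)$.

\item \textbf{Claim:} $P \sqcap R_\infty \nleq Q$.

Suppose that there is a reduction with oracle $x$, and let $q \leq_T x$ be its query on input $\la x,x\ra$. Let $y$ be $s_0$-deficient over $x^\sharp$. Then $\la\id_\N,q^\sharp,y\ra \in Q(q)$. The output for this answer is computable from $y$, so it does not belong to $0P(x)$. It therefore begins with $1$.

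By continuity there is $i \geq 1$ such that the output begins with $1$ for every answer $\la f,q^\sharp,y_1\ra \in Q(q)$ in which $f$ and $y_1$ agree with $\id_\N$ and $y$ below $i$. Let $f(i) = 0$ and $f(j) = j$ for $j \neq i$. By Lemma \ref{lem:dense}(1), choose $y_1$ that is $s_i$-deficient over $x^\sharp$ and agrees with $y$ below $i$. This is a valid answer, so the output belongs to $1R_\infty(x)$. But it is computable from $y_1$, which computes no real of type $s_i$ over $x^\sharp$.
\end{enumerate}
By (1) and (2), a greatest $R$ in the cone with $P \sqcap R \leq Q$ would lie above $R_\infty$, contrary to (3).
\end{proof}

With $P,Q$ as in the last proof, let $R = P \to Q$ be computed in $\C$. Then $\widehat{P \sqcap R} \leq Q$, but $\widehat{P} \sqcap \widehat{R} \nleq Q$. So the passing remark in \cite[Section 3]{HP} that parallelization commutes with infima does not hold for arbitrary degrees. We make no use of that remark.

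The \emph{completion} $\overline{P}$ of \cite{BG} may be described as follows. Given any real $p$, delete its zeros and subtract $1$ from the other entries. If the result is an instance of $P$, then a solution to it is required, coded in the same way. Otherwise any output is allowed. The decoding is some $\Phi_e$, so the argument of Lemma \ref{lem:M} gives $\overline{M_\Sigma} \equiv M_\Sigma$. Thus all problems constructed for Theorem \ref{thm:brouwer1} are complete and parallelizable. The supremum of two such degrees is again their product \cite{BG}, and Claim (2) of that proof applies to arbitrary $R$. In contrast to the computable case, we obtain:

\begin{corollary}
The complete parallelizable continuous Weihrauch degrees do not form a Brouwer algebra.
\end{corollary}

For the whole lattices we may take $F$ constant. Then $x \mapsto x^\sharp$ is Borel, and all counterexamples of this section have Borel graphs. Indeed, having type $s$ is an open condition on $s$, so by compactness the quantifiers over $\Cantor$ and $\Cantor \setminus \{s\}$ reduce to number quantifiers.

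\section{Embedding Heyting algebras}
We turn to the three lattices that are Heyting algebras.

\begin{theorem}\label{thm:embed}
Let $\HA$ be a Heyting algebra.
\begin{enumerate}[(1)]
\item If $\HA$ is countable, then it has a Heyting embedding into $\C$ if and only if it is bi-irreducible. The same holds for $\C_0$.
\item If $|\HA| \leq 2^{\aleph_0}$, then $\HA$ has a Heyting embedding into $\C^*$ if and only if it is bi-irreducible.
\end{enumerate}
Under the same bounds on $|\HA|$, join-irreducibility of $1$ alone suffices for a Heyting embedding into some upper cone of the respective lattice.
\end{theorem}

Bi-irreducibility passes to subalgebras, so it is necessary by Theorem \ref{thm:known}. The embeddings are provided by the next lemma together with Propositions \ref{prop:countable} and \ref{prop:continuum}.

\begin{definition}\label{def:realization}
Let $\LL$ be $\C$ or $\C^*$, and let $1$ be join-irreducible in $\HA$. A \emph{realization} of $\HA$ in $\LL$ is a family of problems $(E_a)_{a \in \HA \setminus \{1\}}$ with degrees in $\LL$ such that for all $a,b \neq 1$:
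\begin{enumerate}[(i)]
\item $E_{a \wedge b}$ and $E_{a \vee b}$ are the infimum and the supremum of $E_a$ and $E_b$ in $\LL$;
\item if $a \nleq b$, then every problem $R$ with $E_a \sqcap R \leq E_b$ satisfies $R \leq E_{a \to b}$.
\end{enumerate}
\end{definition}

\begin{lemma}
Given a realization, put $E_1 = \top$. Then $a \mapsto E_a$ is a Heyting embedding of $\HA$ into the upper cone of $E_0$ in $\LL$. If $\HA$ is bi-irreducible, then it also has a Heyting embedding into $\LL$, and for $\LL = \C$ into $\C_0$.
\end{lemma}

\begin{proof}
The map is a lattice homomorphism by (i). Let $a \nleq b$. We claim that $E_a \nleq E_b$. This is clear for $a = 1$. For $a \neq 1$, a reduction $E_a \leq E_b$ would by (ii) make $E_{a \to b}$ a hardest problem. Hence the map is injective.

Implication is trivially preserved when $a \leq b$ or $a = 1$. In the remaining case, $E_a \sqcap E_{a \to b} \leq E_b$ by (i). By (ii) and $E_a \nleq E_b$, the degree $E_{a \to b}$ is the greatest with this property, even in $\C_0$.

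If $0$ is meet-irreducible, then $\HA \setminus \{0\}$ is closed under $\wedge$, $\vee$ and $\to$, and $a \to 0 = 0$ for $a \neq 0$. Change the image of $0$ to the least element $\bot$ of the target lattice. For $a \neq 0$ we have $E_a > E_0 \geq \bot$, and so $E_a \to \bot = \bot$, because $\bot$ is meet-irreducible. The modified map is a Heyting embedding.
\end{proof}

In the first construction, prime filters serve as types and occur in the instances.

\begin{proposition}\label{prop:countable}
Every countable Heyting algebra $\HA$ with join-irreducible $1$ has a realization in $\C$.
\end{proposition}

\begin{proof}
Identify $\HA$ with a subset of $\N$. Let $X \subseteq \Cantor$ consist of the prime filters of $\HA$ and the improper filter $\HA$, each identified with its characteristic function. For $a \neq 1$, let $U_a$ be the set of finite sequences $v = (v_1,\ldots,v_n)$ over $X$ that have two $\subseteq$-incomparable entries or an entry containing $a$. This set is non-empty, open in the space of finite sequences over $X$, and closed under adding entries. Primeness gives $U_{a \vee b} = U_a \cup U_b$. Also $U_{a \wedge b} = U_a \cap U_b$, since a sequence with pairwise comparable entries belongs to $U_a$ just when its largest entry contains $a$. For $v \in U_a$ and $x \in \Baire$, define
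\[
E_a\la v,x\ra = \{ky \mid 1 \leq k \leq |v|,\ y \text{ has type } v_k \text{ over } x\}.
\]

If $a \leq b$, then $E_a$ is a restriction of $E_b$. Given $v \in U_a \cup U_b$, we can continuously select one of these two open sets containing $v$. Hence $E_{a \vee b} \leq E_a \sqcup E_b$. Given instances $\la u,x_0\ra$ of $E_a$ and $\la v,x_1\ra$ of $E_b$, the concatenation $uv$ belongs to $U_{a \wedge b}$. An element $ky$ of $E_{a \wedge b}\la uv,\la x_0,x_1\ra\ra$ solves the first instance if $k \leq |u|$, and otherwise $(k - |u|)y$ solves the second. Hence $E_a \sqcap E_b \leq E_{a \wedge b}$, and (i) holds.

For (ii), let $c = (a \to b) \neq 1$, and let $H,K$ witness $E_a \sqcap R \leq E_b$ with oracle $o$. Let $D$ be a countable dense subset of
\[
Y = \{\xi \in X \mid a \in \xi,\ b \notin \xi\}.
\]
For $r \in \dom(R)$ and $\xi \in Y$, put $x_{r,\xi} = \la o,r,\xi\ra$. With the one-element sequence $(\xi) \in U_a$, form the instance $p_{r,\xi} = \la\la(\xi),x_{r,\xi}\ra,r\ra$ of $E_a \sqcap R$, and write
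\[
K(p_{r,\xi}) = \la v(r,\xi),z_{r,\xi}\ra.
\]
Then $v(r,\xi) \in U_b$ depends continuously on $(r,\xi)$, and $z_{r,\xi} \leq_T x_{r,\xi}$.
\begin{enumerate}[(1)]
\item \textbf{Claim:} If $\eta = v(r,\xi)_k \neq \xi$ and $y$ has type $\eta$ over $x_{r,\xi}$, then $H\la p_{r,\xi},ky\ra \in 1R(r)$.

For every such $y$, the real $ky$ is a valid answer to the query. Moreover $y \mapsto H\la p_{r,\xi},ky\ra$ is computable in $x_{r,\xi}$. Any value beginning with $0$ contains a real of type $\xi$ over $x_{r,\xi}$. By Lemma \ref{lem:dense}(2) with $\Sigma = \{\eta\}$ and $s = \xi$, there is no such value.

\item \textbf{Claim:} For each $r \in \dom(R)$, some element of $U_c$ has all its entries in
\[
W_r = \{v(r,\xi)_k \mid \xi \in D,\ 1 \leq k \leq |v(r,\xi)|,\ v(r,\xi)_k \neq \xi\}.
\]
Otherwise $W_r$ is a possibly empty chain of filters omitting $c$. Then $\{1\} \cup \bigcup W_r$ is a filter omitting $c$. By \eqref{eq:filter} it is contained in some $\xi \in Y$. Choose $\xi_j \in D$ converging to $\xi$. Then $v(r,\xi_j)$ converges to $v(r,\xi)$, and in particular eventually has the same length. If $v(r,\xi)_k \neq \xi$, then $v(r,\xi_j)_k \neq \xi_j$ for all large $j$. Hence every entry of $v(r,\xi)$ lies in the closure of $W_r \cup \{\xi\}$. Inclusion and comparability are closed relations, so this closure is a chain of subsets of $\xi$. As $b \notin \xi$, this contradicts $v(r,\xi) \in U_b$.

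\item \textbf{Claim:} $R \leq E_c$.

Given $r$, search for $\xi_1,\ldots,\xi_n \in D$ and $k_1,\ldots,k_n$ such that the filters $\eta_i = v(r,\xi_i)_{k_i}$ satisfy $\eta_i \neq \xi_i$ and $(\eta_1,\ldots,\eta_n) \in U_c$. These conditions are semi-decidable relative to $r$, $o$ and an enumeration of $D$. By (2) the search succeeds. Ask $E_c$ about
\[
\la(\eta_1,\ldots,\eta_n),\la o,r,\xi_1,\ldots,\xi_n\ra\ra.
\]
If $iy$ is an answer, then $y$ has type $\eta_i$ over $x_{r,\xi_i}$. By (1), deleting the first digit of $H\la p_{r,\xi_i},k_iy\ra$ gives an element of $R(r)$.\qedhere
\end{enumerate}
\end{proof}

In the second construction the filters occur in the solutions. They are arranged in the usual tree unravelling of a Kripke frame, of which each instance sees only a countable part.

\begin{proposition}\label{prop:continuum}
Every Heyting algebra $\HA$ with join-irreducible $1$ and $|\HA| \leq 2^{\aleph_0}$ has a realization in $\C^*$, consisting of parallelizable problems.
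\end{proposition}

\begin{proof}
Start with the prime filter $\{1\}$ and add witnesses for \eqref{eq:filter} in $\omega$ steps. This gives a set $X$ of at most $2^{\aleph_0}$ prime filters such that, for $\xi \in X$, the filter $\eta$ in \eqref{eq:filter} can be found in $X$. Let $\Theta$ be the set of finite sequences $\xi_1 \subseteq \cdots \subseteq \xi_k$ from $X$, ordered by the prefix relation $\preceq$. Let $\varphi(t)$ be the last entry of $t$, and let $\varphi(t) = \{1\}$ for the empty sequence. Then $\varphi$ is monotone. Whenever $(a \to b) \notin \varphi(t)$, choose $t^{a,b} \succeq t$ in $\Theta$ with $a \in \varphi(t^{a,b})$ and $b \notin \varphi(t^{a,b})$.

Identify the elements of $\HA$ and of $X$ with reals by arbitrary injections. Thereby $\Theta \subseteq \Baire$, and the prefixes of $t \in \Theta$ are uniformly computable from $t$. Fix an injection $t \mapsto s_t$ of $\Theta$ into $\Cantor$. For $t \in \Theta$ and $a,b \in \HA$ put
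\[
F\la t,a,b\ra = \begin{cases} 0t^{a,b} & \text{if } (a \to b) \notin \varphi(t),\\ 1^\N & \text{otherwise,}\end{cases}
\]
and extend $F$ arbitrarily to $\Baire$. Form $[x]$ and $x^\sharp$ with this $F$. For $t \in \Theta \cap [x]$ let
\[
\Sigma(x,t) = \{s_u \mid u \in \Theta \cap [x],\ u \npreceq t\}.
\]
An \emph{$(x,t)$-answer} is a real $n\la x^\sharp,y\ra$ with $\tau_n(x) = t$ and $y \in \T_{\Sigma(x,t)}(x^\sharp)$. For $a \neq 1$, let $E_a(x)$ be the set of all $(x,t)$-answers with $t \in \Theta \cap [x]$ and $a \notin \varphi(t)$. The empty sequence is such a $t$, so $E_a$ is total. If $a \leq b \neq 1$, then $E_b(x) \subseteq E_a(x)$, and hence $E_a \leq E_b$.
\begin{enumerate}[(1)]
\item \textbf{Claim:} Let $p = \tau_m(x)$ and $t = \tau_n(x) \in \Theta$. Uniformly in $x^\sharp,m,n$ we can compute $p^\sharp$ and a number $k$ such that $n\la x^\sharp,y\ra \in E_a(x)$ implies $k\la p^\sharp,y\ra \in E_a(p)$, for all $y$ and $a$.

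By Lemma \ref{lem:sharp} we can find the longest prefix $t_0$ of $t$ that belongs to $[p]$, and a number $k$ with $\tau_k(p) = t_0$. Any prefix of $t$ in $[p]$ is a prefix of $t_0$. Hence $\Sigma(p,t_0) \subseteq \Sigma(x,t)$. Moreover $\varphi(t_0) \subseteq \varphi(t)$ and $p^\sharp \leq_T x^\sharp$, which proves the claim.

Applying this to the components of $x = \la x_0,x_1,\ldots\ra$ shows that $\widehat{E_a} \equiv E_a$. In particular $E_a \in \C^*$.

\item \textbf{Claim:} $E_a \sqcap E_b \leq E_{a \wedge b}$.

Given $\la p_0,p_1\ra$, ask $E_{a \wedge b}$ about $x = \la p_0,p_1,1_\HA,a\ra$. We receive an $(x,t)$-answer with $a \notin \varphi(t)$ or $b \notin \varphi(t)$. From it we compute $F\la t,1_\HA,a\ra$, whose first digit tells us whether $a \in \varphi(t)$. If not, the answer belongs to $E_a(x)$, and (1) gives an element of $E_a(p_0)$. Otherwise it belongs to $E_b(x)$, and (1) gives an element of $E_b(p_1)$.

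\item \textbf{Claim:} $E_{a \vee b} \leq E_a \times E_b$.

Ask both problems about $x$. We receive $(x,t_i)$-answers $n_i\la x^\sharp,y_i\ra$ for $i = 0,1$, with $a \notin \varphi(t_0)$ and $b \notin \varphi(t_1)$. By Lemma \ref{lem:sharp}, find $n$ such that $t = \tau_n(x)$ is the longest common prefix of $t_0$ and $t_1$. Since $\varphi(t)$ is prime, $a \vee b \notin \varphi(t)$. Also $\Sigma(x,t) = \Sigma(x,t_0) \cup \Sigma(x,t_1)$. Hence $n\la x^\sharp,\la y_0,y_1\ra\ra \in E_{a \vee b}(x)$.

\item \textbf{Claim:} If $c = (a \to b) \neq 1$ and $E_a \sqcap R \leq E_b$, then $R \leq E_c$.

Let $H,K$ witness the given reduction with oracle $o$. For $r \in \dom(R)$, ask $E_c$ about $x = \la r,o,a,b\ra$. We receive an $(x,t)$-answer $n\la x^\sharp,y\ra$ with $c \notin \varphi(t)$. Put $u = t^{a,b}$. By the choice of $F$, we can compute from $n$ a number $l$ with $\tau_l(x) = u$. Since $t \preceq u$, we have $y \in \T_{\Sigma(x,u)}(x^\sharp)$. Since $b \notin \varphi(u)$, we have $l\la x^\sharp,y_1\ra \in E_b(x)$ for every $y_1 \in \T_{\Sigma(x,u)}(x^\sharp)$.

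The query $q = K\la x,r\ra$ equals $\tau_m(x)$ for some $m$ independent of $r$. Let $k$ be the number obtained from $x^\sharp,m,l$ by (1). Then
\[
\Psi(y_1) = H\la\la x,r\ra,k\la q^\sharp,y_1\ra\ra
\]
defines an $x^\sharp$-computable map from $\T_{\Sigma(x,u)}(x^\sharp)$ into $0E_a(x) \cup 1R(r)$.

Every element of $E_a(x)$ is an $(x,t_1)$-answer with $a \notin \varphi(t_1)$. As $a \in \varphi(u)$, we have $u \npreceq t_1$, so this answer contains a real of type $s_u$ over $x^\sharp$. On the other hand $s_u \notin \Sigma(x,u)$. By Lemma \ref{lem:dense}(2), no value of $\Psi$ begins with $0$. Thus $\Psi(y) \in 1R(r)$. We computed $\Psi(y)$ uniformly from $x$ and the answer $n\la x^\sharp,y\ra$, so $R \leq E_c$.
\end{enumerate}
Monotonicity and (1)--(3) give condition (i) of Definition \ref{def:realization}, and (4) is condition (ii).
\end{proof}

This completes the proof of Theorem \ref{thm:embed}. We can now identify the logics.

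\begin{corollary}\label{cor:logic}
$\Th(\C_0) = \Th(\C) = \Th(\C^*) = \Jan$. Each of these lattices has an upper cone whose theory is intuitionistic propositional logic.
\end{corollary}

\begin{proof}
A formula outside $\Jan$ fails in the algebra of upward closed subsets of some finite partial order with a least and a greatest element \cite{Jankov,CZ}. This algebra is bi-irreducible, so it embeds into each of the three lattices, and the formula fails there. The other inclusion is part of Theorem \ref{thm:known}.

The free Heyting algebra on countably many generators has intuitionistic logic as its theory. Its largest element is join-irreducible by the disjunction property. By Theorem \ref{thm:embed} it embeds into an upper cone of each lattice.
\end{proof}

It remains to show that the cardinality bounds are best possible. For a Boolean algebra $\mathfrak{B}$, let $\mathfrak{B}^+$ be the result of adding a new least and a new greatest element. This is a bi-irreducible Heyting algebra. The following is an analogue of \textsc{Terwijn}'s theorem \cite{Ter} that only countable Boolean algebras embed into the Medvedev lattice.

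\begin{theorem}\label{thm:sharp}\leavevmode
\begin{enumerate}[(1)]
\item If $\mathfrak{B}$ is the algebra of finite and cofinite subsets of $\omega_1$, then $\mathfrak{B}^+$ has no lattice embedding into $\C_0$, and hence none into $\C$.
\item If $|\mathfrak{B}| > 2^{\aleph_0}$, then $\mathfrak{B}^+$ has no lattice embedding into $\C^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that there is an embedding. The new greatest element ensures that no element of $\mathfrak{B}$ is mapped to $\top$. We may thus regard the elements of $\mathfrak{B}$ as problems. Let $B$ and $S$ be the least and the greatest of them, and let $A^\perp$ denote the complement of $A$ in $\mathfrak{B}$.

(1) For a finite string $\sigma$, let $S_\sigma$ be the restriction of $S$ to the instances extending $\sigma$. Let $A$ be an atom of $\mathfrak{B}$, and fix a reduction $S \leq A \sqcup A^\perp$. Let $V \subseteq \dom(S)$ be the relatively clopen set of instances that are sent to $A$. Then $S|_V \leq A$ and $S \leq S|_V \sqcup A^\perp$. Since $S \nleq A^\perp$, we have $S|_V \nleq B$. The set $V$ is a countable disjoint union of sets $\dom(S) \cap \sigma\Baire$, and continuous reductions on these pieces can be glued. Hence some $\sigma$ satisfies $S_\sigma \leq A$ and $S_\sigma \nleq B$. There are uncountably many atoms, so two distinct atoms $A,C$ have the same $\sigma$. But then $S_\sigma \leq A \sqcap C \equiv B$, a contradiction.

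(2) For each $A \in \mathfrak{B}$, fix a reduction $S \leq A \times A^\perp$ with queries $\la K_0(p),K_1(p)\ra$. Define problems with domain $\dom(S)$ by $A_0(p) = A(K_0(p))$ and $A_1(p) = A^\perp(K_1(p))$. Then $A_0 \leq A$, $A_1 \leq A^\perp$ and $S \leq A_0 \times A_1$. In particular $A_0 \sqcap A_1 \leq B$.

There are only $2^{\aleph_0}$ reductions. Hence for some distinct $A,C \in \mathfrak{B}$ the same pair $H,K$ witnesses both $A_0 \sqcap A_1 \leq B$ and $C_0 \sqcap C_1 \leq B$. We may assume $A \nleq C$. On input $\la p,q\ra$, every output of this reduction belongs to
\[
\bigl(0A_0(p) \cup 1A_1(q)\bigr) \cap \bigl(0C_0(p) \cup 1C_1(q)\bigr) \subseteq 0A_0(p) \cup 1C_1(q).
\]
So $A_0 \sqcap C_1 \leq B$, and $A_0^* \sqcap C_1^* \leq B$ by Theorem \ref{thm:known}. We also have $S \leq A_0^* \times A^\perp$ and $S \leq C_1^* \times C$. Distributivity of $\C^*$ gives
\[
S \leq (A_0^* \sqcap C_1^*) \times A^\perp \times C \leq A^\perp \times C.
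\]
In the Boolean algebra $\mathfrak{B}$ this means $A \leq C$, a contradiction.
\end{proof}

The algebra in part (1) does embed into $\C^*$, by Theorem \ref{thm:embed}(2). So the lattices can be told apart, although their logics agree.

\begin{corollary}
There is no lattice embedding of $\C^*$ into $\C_0$. In particular, $\C^*$ is isomorphic to neither $\C$ nor $\C_0$.
\end{corollary}

\section{Summary}
The table of \cite{HP} is now complete. Its first four columns refer to the computable Weihrauch lattice and its pointed, idempotent and pointed parallelizable versions. The three new entries are in bold.
\[
\begin{array}{l|cccccccc}
 & \W & p\W & \W^* & p\widehat{\W} & \C_0 & \C & \C^* & \widehat{\C}\\
\hline
\text{Brouwer algebra} & \text{no} & \text{no} & \text{no} & \text{no} & \text{no} & \text{no} & \textbf{no} & \textbf{no}\\
\text{Heyting algebra} & \text{no} & \text{no} & \text{no} & \text{no} & \text{yes} & \text{yes} & \text{yes} & \textbf{no}
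\end{array}
\]
The last four columns are unchanged when a lattice is replaced by any of its non-trivial upper cones. Each of the three Heyting algebras has the theory $\Jan$. The least size of a bi-irreducible Heyting algebra that fails to embed is $\aleph_1$ for $\C_0$ and $\C$, and $(2^{\aleph_0})^+$ for $\C^*$.

\begin{thebibliography}{99}

\bibitem{BG} V.~Brattka and G.~Gherardi. Weihrauch goes Brouwerian. \emph{J. Symbolic Logic} 85 (2020), 1614--1653. arXiv:1809.00380.

\bibitem{BP} V.~Brattka and A.~Pauly. On the algebraic structure of Weihrauch degrees. \emph{Log. Methods Comput. Sci.} 14(4:4) (2018), 1--36.

\bibitem{CZ} A.~Chagrov and M.~Zakharyaschev. \emph{Modal Logic}. Oxford University Press, 1997.

\bibitem{Fried} R.~M.~Friedberg. A criterion for completeness of degrees of unsolvability. \emph{J. Symbolic Logic} 22 (1957), 159--160.

\bibitem{GSSSS} H.~Ganchev, P.~Shafer, T.~A.~Slaman, A.~Sorbi and M.~I.~Soskova. Intuitionism and computing with partial information. arXiv:2605.20841, 2026.

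\bibitem{Har} L.~Harrington. McLaughlin's conjecture. Unpublished notes, 1976.

\bibitem{HP} K.~Higuchi and A.~Pauly. The degree structure of Weihrauch reducibility. \emph{Log. Methods Comput. Sci.} 9(2:02) (2013), 1--17.

\bibitem{Jankov} V.~A.~Jankov. The calculus of the weak law of excluded middle. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 32 (1968), 1044--1051.

\bibitem{JS} C.~G.~Jockusch and R.~I.~Soare. $\Pi^0_1$ classes and degrees of theories. \emph{Trans. Amer. Math. Soc.} 173 (1972), 33--56.

\bibitem{Skv} E.~Z.~Skvortsova. A faithful interpretation of the intuitionistic propositional calculus by means of an initial segment of the Medvedev lattice. \emph{Sibirsk. Mat. Zh.} 29 (1988), 171--178.

\bibitem{Sorbi} A.~Sorbi. Embedding Brouwer algebras in the Medvedev lattice. \emph{Notre Dame J. Formal Logic} 32 (1991), 266--275.

\bibitem{ST} A.~Sorbi and S.~A.~Terwijn. Intuitionistic logic and Muchnik degrees. \emph{Algebra Universalis} 67 (2012), 175--188. arXiv:1003.4489.

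\bibitem{Ter} S.~A.~Terwijn. On the structure of the Medvedev lattice. \emph{J. Symbolic Logic} 73 (2008), 543--558.

\end{thebibliography}
\end{document}
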